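\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cnd}{Condition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\cMb}{\overline{\mathcal M}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fP}{\mathfrak P}
\newcommand{\tC}{\mathtt C}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Genus 1 Multiple Covers in Calabi-Yau $5$-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
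\maketitle

\begin{abstract}
Pandharipande and Zinger determined the contribution of every stratum of covers
of rational curves to the genus 1 Gromov-Witten invariants of an ideal
Calabi-Yau $5$-fold. Their proof is a gluing analysis of a perturbed
Cauchy-Riemann equation. We give a short algebraic proof. A Chern class identity
shows that only the general member of each family of rational curves has to be
examined. The theorem then follows from the multiple cover formulas for
$3$-folds.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

Let $X$ be a nonsingular projective Calabi-Yau $5$-fold over $\bC$. For a nonzero
curve class $\beta$, let $N_{1,\beta}$ be the degree of the virtual class of the
moduli space $\Mb_1(X,\beta)$ of genus 1 stable maps. If $X$ is ideal, its
rational curves of class $\beta$ are parameterized by a nonsingular projective
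surface $\cMb_\beta$. Set
\begin{equation}\label{A_e}
A_\beta=\frac1{24}\int_{\cMb_\beta}\big(2c_2(\cMb_\beta)-c_1^2(\cMb_\beta)\big).
\end{equation}

The main theorem of Pandharipande and Zinger \cite{PZ} describes how the covers
of these curves enter the genus 1 invariants. The degree $d$ covers with
nonsingular domain contribute $(d-1)A_\beta/d^2$ to $N_{1,d\beta}$. The degree
$d$ covers by a $\bP^1$ carrying a contracted elliptic curve contribute
$A_\beta/d^2$. Every other stratum contributes $0$. Together with the \'etale
covers of the $n_{1,\beta}$ elliptic curves of each class $\beta$, this gives
$$N_{1,\beta}=\sum_{d\beta'=\beta}\frac{\sigma(d)\,n_{1,\beta'}+A_{\beta'}}{d},
\qquad \sigma(d)=\sum_{i|d}i,$$
the relation behind the integrality conjecture of \cite{PZ}. We reprove the
theorem, stratum by stratum, as Theorem~\ref{main_thm} below.

\subsection{Nodal curves}

The difficulty comes from the reducible members of $\cMb_\beta$. For $4$-folds,
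Klemm and Pandharipande \cite[Section 2]{KP} first treat families with no
reducible members, and then find the effect of the nodes by torus localization
on a model. For $5$-folds, \cite{PZ} carries out a gluing construction along each
stratum. Separate arguments are needed according to whether the genus 1 part of
the domain is contracted, how many components the image has, and how the normal
bundle splits.

We treat all strata at once. Let $S\to M$ be a component of the family of rational
curves, $N$ the normal bundle of $S$ in $X$, and $\E$ the Hodge bundle. The
virtual class is a sum over the irreducible components of a normal cone. We show
that the degree of each summand has the form
\begin{equation}\label{form_e}
\int_\alpha e(\E^*\otimes TM)\,e(R^1\pi_*u^*N)
\end{equation}
for some cycle $\alpha$. The error caused by the nodes vanishes because the nodes
form only a curve in $S$. Each term of the integrand in \eqref{form_e} contains
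the class of a point of $M$ or of $S$, so the integral can be computed on one
nonsingular fiber. There the moduli space is $\Mb_1(\bP^1,d)$, whose
top-dimensional strata are exactly the two named above.

No gluing estimates or new localization calculations are needed. The numerical
input consists of the contributions $1/d^3$ and $1/(12d)$ of a rigid rational
curve in a $3$-fold. No lemma of \cite{PZ} is used in the proof.

\subsection{Related work}

The evaluation of \eqref{form_e} by the boundary expression for $c_1(\E)$ is due
to \cite[Section 2.2]{KP} for $\bP^1$-bundles, and is applied to one stratum in
\cite[Section 2.5]{PZ}. The vanishing of $H^0(u^*N)$ proved in
Lemma~\ref{N_lmm} appears as a hypothesis in \cite{KP}. Dimension counts for
bundles twisted by $\E^*$ are used in \cite{PZ} to choose perturbations. The
decomposition by components of the cone is that of Fulton and MacPherson
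\cite[Section 6.1]{Fu}; it was applied to genus 1 invariants of $3$-folds in
\cite{CL,CM}. Our homomorphism $\varphi$ is a vector-valued cosection in the
spirit of \cite{KL}. The step which removes the case analysis is
Lemma~\ref{factor_lmm}.

The integrality conjectures for $4$-folds are the subject of the recent paper
\cite{KT}. The number $A_\beta$ is the $\hat A$-genus of $\cMb_\beta$, and
all-genus predictions of this shape for $5$-folds with torus actions are studied
in \cite{GPS}. We do not address integrality.

\section{Genus 0 curves}

\subsection{Ideal $5$-folds}

A \emph{rational curve} in $X$ will mean a connected reduced curve whose
components are all rational. The elliptic curves of an ideal $X$ are nonsingular,
super-rigid, and disjoint from the other curves of genus at most 1; they play no
further role. The rational curves satisfy the following three conditions.

\begin{cnd}\label{chain_cnd}
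Every rational curve $C\subset X$ is a nodal chain of at most three nonsingular
components $C_i$, and $H^1(C,TX|_C)=0$.
\end{cnd}

\begin{cnd}\label{split_cnd}
Each component has normal bundle
$N_{C_i/X}\cong\cO^{\oplus2}\oplus\cO(-1)^{\oplus2}$.
\end{cnd}

The tangent line of a component adjacent to $C_i$ projects to a fiber of the
quotient $\cO(-1)\otimes\bC^2$ of $N_{C_i/X}$. It thus determines a vector in
$\bC^2$, up to scale.

\begin{cnd}\label{dir_cnd}
The vectors determined by the components of $C$ adjacent to $C_i$ are linearly
independent.
\end{cnd}

In \cite[Section 1.1]{PZ}, ideality is expressed by four transversality
conditions. They say that irreducible rational curves are immersed with balanced
normal bundle, that all incidences occur transversally, and that a curve meeting
$C_i$ is not tangent to the $3$-fold swept out by the deformations of $C_i$. A
curve moves with 2 parameters, while a node costs 3 and a triple point costs 7,
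so only chains of length at most three occur. By the normalization sequence,
transversality of the incidences is the vanishing of $H^1(C,TX|_C)$. This gives
Conditions \ref{chain_cnd} and \ref{split_cnd}, and Condition~\ref{dir_cnd} for
the end components of a chain.

For the middle component of a chain of length three, Condition~\ref{dir_cnd} says
that the bundle $N$ below restricts to $\cO\oplus\cO$ rather than to
$\cO(1)\oplus\cO(-1)$. This is taken as a property of ideal $5$-folds in
\cite[Section 2.5]{PZ}, although it is not listed among the four conditions. It is
also forced by the compactness properties of ideal $5$-folds on which \cite{PZ}
relies, see Remark~\ref{forced_rmk}.

\subsection{The universal curve}

By Condition~\ref{chain_cnd}, the rational curves of class $\beta$ are the
connected nodal curves of arithmetic genus 0 in that class. They form an open
subscheme $\cMb_\beta$ of the Hilbert scheme. Let $M$ be a connected component of
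one of these schemes, with universal curve and evaluation map
$$f\colon S\to M,\qquad \ev\colon S\to X.$$

Denote by $\fP_{g,k}$ the Artin stack of $k$-pointed prestable curves of genus
$g$. Since $H^1(C,TX|_C)=0$, the morphism $M\to\fP_0$ is smooth. Hence $M$ is a
nonsingular surface, and the smoothing parameters of the nodes of any fiber are
part of a coordinate system on $M$. It follows that $S$ is nonsingular, the
general fiber of $f$ is a $\bP^1$, and $f$ has the form $(x,y,s)\mapsto(xy,s)$
near a node. The nodes form a curve $\Delta\subset S$, and
\begin{equation}\label{gauss_e}
\Delta\longrightarrow\bP(TM),\qquad x\longmapsto\im df_x,
\end{equation}
is a closed embedding into the bundle of tangent lines of $M$.

\begin{lmm}\label{N_lmm}
The map $\ev$ is an immersion. Its normal bundle $N$ restricts to
$\cO(-1)^{\oplus2}$ on the nonsingular fibers of $f$. If $u$ maps a connected
nodal projective curve $\Sigma$ onto a fiber of $f$, then $H^0(\Sigma,u^*N)=0$.
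\end{lmm}

\begin{proof}
Let $C$ be a fiber, and let $C_i$ be a component containing $k$ nodes. The bundle
$N_{C/X}|_{C_i}$ is obtained from $N_{C_i/X}$ by allowing a simple pole at each
node in the direction of the adjacent component \cite[Lemma 2.6]{GHS}. By
Conditions \ref{split_cnd} and \ref{dir_cnd}, it is an extension of
$\cO^{\oplus k}\oplus\cO(-1)^{\oplus(2-k)}$ by $\cO^{\oplus2}$, necessarily split.
So $N_{C/X}^*$ is globally generated on each component, and therefore on the
chain $C$. In other words, $N_{C/X}$ is a subbundle of a trivial bundle.

The sections of $N_{C/X}$ are thus constant vectors, and
$$N_{C/S}=H^0(C,N_{C/X})\otimes\cO_C\longrightarrow N_{C/X}$$
is injective at every point. Hence $\ev$ is an immersion along $C$. The cokernel
$N|_C$ is again a subbundle of a trivial bundle, and equals $\cO(-1)^{\oplus2}$ if
$C$ is nonsingular. It has no nonzero sections, because $H^1(C,\cO_C)=0$. Finally,
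a section of $u^*N$ is a constant vector which, $u$ being surjective, lies in
every fiber of $N|_C$. It must therefore vanish.
\end{proof}

Fix any curve class $\beta$. Let $\cZ_g$ be the stack of genus $g$ stable maps to
$S$ whose image is a whole fiber of $f$ and whose class in $X$ is $\beta$.

\begin{lmm}\label{open_lmm}
Composition with $\ev$ identifies $\cZ_g$ with an open and closed substack of
$\Mb_g(X,\beta)$. As $M$ varies, these substacks partition the locus of maps with
rational image. The surface $M$ is projective.
\end{lmm}

\begin{proof}
Let $u\in\cZ_g$ have image $C$. A small deformation of $u$ in $S$ still lands in a
fiber. It covers that fiber, since each component of a nearby fiber passes close
to a general point of some $C_i$, over which $u$ is an unramified cover. So
$\cZ_g$ is open in the stack of stable maps to $S$.

By Lemma~\ref{N_lmm}, the map $H^i(u^*TS)\to H^i(u^*\ev^*TX)$ is bijective for
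$i=0$ and injective for $i=1$. These are the deformation and obstruction spaces
relative to $\fP_g$, so $\cZ_g\to\Mb_g(X,\beta)$ is \'etale. A map to $X$ with
image $C\in M$ has a unique lift to $\cZ_g$, with the same automorphisms. The
\'etale morphism is therefore an open embedding.

The open substacks so obtained partition the locus of maps with rational image.
This locus is closed, since limits of rational curves are rational, so each
$\cZ_g$ is closed. If $\beta$ is the class of the fibers of $f$, the proper stack
$\cZ_0$ maps onto $M$. Hence $M$ is projective.
\end{proof}

\begin{lmm}\label{c2_lmm}
We have $f_*c_2(N)=c_1(M)$.
\end{lmm}

\begin{proof}
Let $\omega=c_1(\omega_f)$, and write the relative Todd class as
$1-\omega/2+\tau+\cdots$. Since $Rf_*\cO_S=\cO_M$, Grothendieck-Riemann-Roch gives
$f_*\tau=0$. On every fiber, $N$ has no sections and Euler characteristic 0. So
$Rf_*N=0$, and Grothendieck-Riemann-Roch gives
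$$2f_*c_2(N)=f_*\big(c_1(N)(c_1(N)-\omega)\big).$$
As $c_1(X)=0$, we have $c_1(N)-\omega=-f^*c_1(M)$. The claim follows, since $N$ has
degree $-2$ on the fibers.
\end{proof}

\begin{rmk}\label{forced_rmk}
This remark is not used later. In the ideal $5$-folds of \cite[Lemma 1.1]{PZ},
pairs of distinct irreducible rational curves which meet cannot converge to a
pair with a common component. We check that this forces Condition~\ref{dir_cnd} on
the middle component of a chain $C_1\cup C_2\cup C_3$.

For $j=1,3$, the deformations of $C_j\cup C_2$ sweep out a germ of a nonsingular
$3$-fold $S_j$, with $N_{C_2/S_j}\cong\cO\oplus\cO(-1)$. The two trivial summands
are independent in $N_{C_2/X}$, since the chain has no first order deformation
preserving both nodes. If the two vectors were proportional, the map
$N_{C_2/S_1}\oplus N_{C_2/S_3}\to N_{C_2/X}$ would have kernel and cokernel
$\cO(-1)$. If, in addition, the scheme $S_1\cap S_3$ were supported on $C_2$, it
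would be a complete intersection, locally of the form $t^k=0$ in a nonsingular
surface, with $k\ge2$. This equation would identify the $k$th power of the kernel
with the cokernel, which is impossible. So another branch of $S_1\cap S_3$ would
meet $C_2$. Its points would give meeting pairs converging to
$(C_1\cup C_2,C_2\cup C_3)$.
\end{rmk}

\section{Genus 1 contributions}

\subsection{Overview}

Following \cite{PZ}, we divide the maps $u\colon\Sigma\to X$ in $\Mb_1(X,\beta)$
with rational image into strata $\cZ_\cT$. The type $\cT$ records the dual graph of
$\Sigma$, the classes of the components of the image, and how the components of
$\Sigma$ map to them. The \emph{principal part} $\Sigma_P$ is the smallest subcurve
of $\Sigma$ of arithmetic genus 1. Two types of degree $d$ covers of nonsingular
curves of class $\beta$ are called \emph{basic}:
\begin{itemize}
\item $\cT_\eff(\beta,d)$, where $\Sigma$ is nonsingular;
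\item $\cT_\gh(\beta,d)$, where $\Sigma=\Sigma_P\cup\bP^1$ with $\Sigma_P$ nonsingular
and contracted by $u$.
\end{itemize}
The contribution $\tC_\cT(\beta)$ of $\cZ_\cT$ to $N_{1,\beta}$ is the weighted number
of solutions of
\begin{equation}\label{CR_e}
\bar\partial u+t\nu(u)=0
\end{equation}
which converge to points of $\cZ_\cT$ as $t\to0$. Here $\nu$ is a generic
multivalued perturbation.

\begin{thm}[Pandharipande-Zinger]\label{main_thm}
Let $X$ be an ideal Calabi-Yau $5$-fold.
\begin{enumerate}
\item[(i)] Every non-basic stratum of maps to rational curves has contribution $0$.
\item[(ii)] For every curve class $\beta$ and every $d\ge1$,
$$\tC_{\cT_\eff(\beta,d)}(d\beta)=\frac{d-1}{d^2}\,A_\beta,\qquad
\tC_{\cT_\gh(\beta,d)}(d\beta)=\frac1{d^2}\,A_\beta.$$
\end{enumerate}
\end{thm}

\noindent
This is \cite[Theorem 2.1]{PZ} together with the formula
$\tC_{\cT_\gh(\beta,1)}(\beta)=A_\beta$ which accompanies it.

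\subsection{Preliminaries}

All cycles have rational coefficients, and evident pull-backs are omitted. The
universal curve and map over a space of stable maps are denoted by $\pi$ and $u$.
We use three standard facts.

\medskip\noindent
{\it The normal cone.} Represent $R\pi_*u^*TX$ on $\Mb_1(X,\beta)$ by a complex of
vector bundles $[F_0\to F]$. The obstruction theory relative to $\fP_1$ determines
a cone $\fC\subset F$ of pure dimension $\rk F$, and the virtual class is
$0_F^![\fC]$, see \cite{Be,BF}. Write $[\fC]=\sum_W m_W[W]$ as a sum over the
irreducible components, and let $Z_W\subset\Mb_1(X,\beta)$ be the image of $W$. Then
\begin{equation}\label{cone_e}
\tC_\cT(\beta)=\sum_{W}m_W\deg0_F^![W],
\end{equation}
where the sum is over those $W$ for which the generic point of $Z_W$ lies in
$\cZ_\cT$.

Indeed, the comparison of the algebraic and symplectic theories
(\cite[Sections 2--4]{Si}, \cite{LT}) provides finite-dimensional reductions $s=0$
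of the equation $\bar\partial u=0$ with the following property. As $t\to0$, the
graphs of $s/t$ converge, as sets and as cycles, to $\fC$ up to a vector bundle
factor. The solutions of \eqref{CR_e} therefore converge to the points where the
multisection induced by $-\nu$ meets $\fC$, and are counted by the intersection
multiplicities. A generic multisection misses any given subvariety of $F$ of
dimension less than $\rk F$. So it meets $W$ only over the stratum containing the
generic point of $Z_W$, which gives \eqref{cone_e}. From now on we use only
\eqref{cone_e}.

\medskip\noindent
{\it The Hodge class.} Let $\lambda=c_1(\E)$. Let $\iota\colon\fP_{0,2}\to\fP_1$ be the
map identifying the two marked points; its base changes are also denoted by
$\iota$. The relations on $\cMb_{1,1}$ give
\begin{equation}\label{lambda_e}
\lambda^2=0,\qquad \lambda\cap\alpha=\tfrac1{24}\,\iota_*\iota^!\alpha
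\end{equation}
in homology, for every cycle $\alpha$ on a space of genus 1 stable maps.

\medskip\noindent
{\it The $3$-fold integrals.} Let $V_g=R^1\pi_*u^*\cO(-1)^{\oplus2}$ on the spaces of
genus $g$ maps to $\bP^1$. Then
\begin{equation}\label{3fold_e}
\int_{\Mb_{0,k}(\bP^1,d)}e(V_0)\prod_{i=1}^k\ev_i^*[\pt]=d^{\,k-3},\qquad
\int_{[\Mb_1(\bP^1,d)]^\vir}e(V_1)=\frac1{12d}.
\end{equation}
The first is the Aspinwall-Morrison formula \cite{AM,Ma} combined with the divisor
equation. The second is proved in \cite[Section 5]{GP}.

\subsection{Components of the cone}

Fix $M$ and $\beta$, and let $\cZ=\cZ_1$ be the stack of Lemma~\ref{open_lmm}. It
maps to $M$. By Lemma~\ref{N_lmm}, it carries the vector bundles
$$V=R^1\pi_*u^*N,\qquad H=R^1\pi_*u^*f^*TM=\E^*\otimes TM.$$
Let $E$ be the kernel of the surjection $F\to R^1\pi_*u^*TX\to V$. The complex
$[F_0\to E]$ represents $R\pi_*u^*TS$. Since $\cZ$ is also a moduli space of maps
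to $S$, the cone $\fC|_\cZ$ lies in $E$. The differential of $f$ induces
$$\varphi\colon E\longrightarrow R^1\pi_*u^*TS\longrightarrow H.$$
The obstruction theory of maps is functorial in the target, and the constant maps
to $M$ form the stack $\fP_1\times M$, which is smooth over $\fP_1$. Hence
$\varphi$ vanishes on $\fC$.

\begin{lmm}\label{deg_lmm}
Let $u\in\cZ$ have image $C$, and let $\ell\subset T_CM$ be a line. If
$\im\varphi_u\subset\E^*\otimes\ell$, then $u$ contracts $\Sigma_P$ to a node $x$ of
$C$, and $\ell=\im df_x$. In particular, $\varphi_u$ is surjective if $C$ is
nonsingular.
\end{lmm}

\begin{proof}
Let $\theta\in T_C^*M$ have kernel $\ell$, and let $\eta$ span
$H^0(\Sigma,\omega_\Sigma)$. By Serre duality, the hypothesis says that
$$\eta\otimes u^*(f^*\theta)=0\quad\text{in}\quad
H^0(\Sigma,\omega_\Sigma\otimes u^*T^*S).$$
Since $\eta$ is generically nonzero on each component of $\Sigma_P$, the covector
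$f^*\theta$ vanishes at every point of $u(\Sigma_P)$. But $df$ has rank 2 away from
the nodes and rank 1 at the nodes.
\end{proof}

\begin{lmm}\label{factor_lmm}
For every irreducible component $W$ of $\fC|_\cZ$, there is a cycle class
$\alpha_W$ on $Z_W$, of dimension $\rk V+2$, such that
$$\deg0_F^![W]=\int_{\alpha_W}e(H)\,e(V).$$
On the open set where $\varphi$ is surjective, $\alpha_W$ restricts to
$0^!_{\ker\varphi}[W]$.
\end{lmm}

\begin{proof}
Let $r=\rk E$. Let $Y$ be the closure of $W$ in $\bP(E\oplus\cO)$, with projection
$q\colon Y\to Z_W$ and universal quotient bundle $\xi=(E\oplus\cO)/\cO(-1)$. By the
excess intersection formula and \cite[Proposition 3.3]{Fu},
\begin{equation}\label{Y_e}
\deg0_F^![W]=\int_Ye(\xi)\,e(V).
\end{equation}
As $\varphi$ vanishes on $W$, the map $(\varphi,0)\colon E\oplus\cO\to H$ descends to a
map $\xi\to H$ on $Y$, with the same image as $\varphi$. Define
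$$\alpha_W=q_*\big(c_{r-2}(\xi-H)\cap[Y]\big).$$
Where $\varphi$ is surjective, the kernel of $\xi\to H$ is the universal quotient
bundle of $\bP(\ker\varphi\oplus\cO)$. The last claim of the lemma thus follows from
the same proposition of \cite{Fu}.

Consider the $\bP^1$-bundle $p\colon P=Y\times_M\bP(TM)\to Y$. Let $\ell\subset TM$ be
the tautological line bundle, and set
$$K=\E^*\otimes\ell,\qquad L=H/K.$$
The Whitney formula gives
\begin{align*}
e(\xi)&=e(\xi\otimes L^*)+c_1(L)\,c_{r-1}(\xi-L)\\
&=e(\xi\otimes L^*)+c_1(L)\big(c_{r-1}(\xi-H)+c_1(K)\,c_{r-2}(\xi-H)\big).
\end{align*}
Multiply by $c_1(K)e(V)$ and integrate over $P$. Using $c_1(K)c_1(L)=e(H)$,
$p_*1=0$, and $p_*c_1(K)=-1$, we obtain
\begin{equation}\label{error_e}
\int_Ye(\xi)\,e(V)=\int_{\alpha_W}e(H)\,e(V)-\int_Pe(\xi\otimes L^*)\,c_1(K)\,e(V).
\end{equation}

It remains to show that the last integral vanishes. The composition
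$\xi\to H\to L$ is a section of $\xi^*\otimes L$. Hence $e(\xi\otimes L^*)\cap[P]$ is
represented by a cycle on the reduced zero locus $G\subset P$ of this section. By
Lemma~\ref{deg_lmm} and \eqref{gauss_e}, the projection $G\to\bP(TM)$ factors
through a morphism $x\colon G\to\Delta$, and $u(\Sigma_P)=x$ at every point of $G$.

Over $G$, the sheaf $R^1\pi_*\cO_{u^{-1}(x)}$ is a quotient of $R^1\pi_*\cO=\E^*$. Its
fibers are nonzero, because $u^{-1}(x)$ contains $\Sigma_P$, so it equals $\E^*$.
Restriction to $u^{-1}(x)$ thus gives a surjection
$$V|_G\longrightarrow\E^*\otimes x^*N.$$
Consequently, the restriction of $c_1(K)e(V)$ to $G$ is a multiple of
$$e\big(\E^*\otimes x^*(\ell\oplus N)\big)
=x^*c_3(\ell\oplus N)-\lambda\,x^*c_2(\ell\oplus N),$$
where we have used $\lambda^2=0$. Both terms vanish, since $\Delta$ is a curve. The
lemma now follows from \eqref{Y_e} and \eqref{error_e}.
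\end{proof}

\subsection{Reduction to a general fiber}

Let $\cZ'=\cZ\times_{\fP_1}\fP_{0,2}$. It parameterizes genus 0 maps onto the fibers
of $f$ with two marked points having the same image. Let $z\colon\cZ'\to S$ record
this image, and let $V'$ be the sheaf $R^1\pi_*u^*N$ formed with the genus 0 curve.
By Lemma~\ref{N_lmm}, the normalization sequence gives an exact sequence of vector
bundles
\begin{equation}\label{norm_e}
0\longrightarrow z^*N\longrightarrow\iota^*V\longrightarrow V'\longrightarrow0.
\end{equation}

Let $C\cong\bP^1$ be a general fiber of $f$. The fiber $\cZ_C$ of $\cZ\to M$ is
$\Mb_1(\bP^1,d)$ if $\beta=d[C]$, and is empty if $\beta$ is not a multiple of $[C]$.
For a cycle $\gamma$ on $\cZ_C$, set
$$a(\gamma)=\int_\gamma e(V),\qquad b(\gamma)=\int_{\iota^!\gamma}z^*[\pt]\,e(V'),$$
where $[\pt]$ is the class of a point of $C$.

\begin{lmm}\label{fiber_lmm}
Let $\alpha$ be a cycle of dimension $\rk V+2$ on $\cZ$, and let $\alpha_C$ be its
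restriction to $\cZ_C$. Then
$$\int_\alpha e(H)\,e(V)=a(\alpha_C)\int_Mc_2(M)-\frac{b(\alpha_C)}{24}\int_Mc_1^2(M).$$
\end{lmm}

\begin{proof}
We have $e(H)=c_2(M)-\lambda\,c_1(M)$. The class $c_2(M)$ is a multiple of the class
of the point $C\in M$, which gives the first term. By \eqref{lambda_e} and
\eqref{norm_e},
$$\int_\alpha\lambda\,c_1(M)\,e(V)
=\frac1{24}\int_{\iota^!\alpha}z^*\big(c_2(N)f^*c_1(M)\big)\,e(V').$$
By Lemma~\ref{c2_lmm}, the class $c_2(N)f^*c_1(M)\in H^6(S)$ is $\int_Mc_1^2(M)$ times
the class of a point. Choosing this point on $C$ gives the second term.
\end{proof}

\subsection{Covers of the line}

Let $B_\eff$ and $B_\gh$ be the closures of the two basic strata in $\Mb_1(\bP^1,d)$.
The first is empty if $d=1$.

\begin{lmm}\label{P1_lmm}
The non-basic strata of $\Mb_1(\bP^1,d)$ have dimension less than $2d$. At the generic
points of the basic strata, $\Mb_1(\bP^1,d)$ is nonsingular of the expected
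dimension $2d$. Hence
$$[\Mb_1(\bP^1,d)]^\vir=[B_\eff]+[B_\gh].$$
\end{lmm}

\begin{proof}
The curves with $k$ nodes form a locus of dimension $-k$ in $\fP_1$. A stratum of
maps from such curves therefore has dimension at most
$$h^0(u^*T\bP^1)-k=2d+h^1(u^*T\bP^1)-k$$
at $u$. The line bundle $u^*T\bP^1$ has a section with finitely many zeros, so
$h^1(u^*T\bP^1)\le h^1(\cO_\Sigma)=1$. If $k\le1$, then $h^1(u^*T\bP^1)=0$ unless $u$
contracts an elliptic component. This proves the first claim, and shows that maps
with nonsingular domain are unobstructed.

Let $u$ be a general point of $B_\gh$. The dual of its obstruction space as a stable
map is the kernel of
$$H^0(\Sigma,\omega_\Sigma\otimes u^*\Omega_{\bP^1})\longrightarrow
H^0(\Sigma,\omega_\Sigma\otimes\Omega_\Sigma).$$
Near the node, write $\Sigma=\{xy=0\}$ with $\Sigma_P=\{x=0\}$ and $u=x$. The first
space is spanned by $\eta\otimes dx$, where $\eta$ spans $H^0(\omega_\Sigma)$. Locally
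$\eta$ is $y$ times a generator of $\omega_\Sigma$, and $y\,dx\ne0$ in $\Omega_\Sigma$.
So the kernel is zero, and $u$ is unobstructed.
\end{proof}

\begin{lmm}\label{ab_lmm}
We have
$$12\,a(B_\gh)=b(B_\gh)=\frac1{d^2},\qquad 12\,a(B_\eff)=b(B_\eff)=\frac{d-1}{d^2}.$$
\end{lmm}

\begin{proof}
The gluing map $\cMb_{1,1}\times\Mb_{0,1}(\bP^1,d)\to B_\gh$ is birational, and $V$
pulls back to $V_0\oplus\big(\E^*\otimes\ev_1^*\cO(-1)^{\oplus2}\big)$. Thus
$e(V)=2\lambda\,\ev_1^*[\pt]\,e(V_0)$, and $a(B_\gh)=1/(12d^2)$ by \eqref{3fold_e}. The
operation $\iota^!$ replaces $\cMb_{1,1}$ by the point $\cMb_{0,3}$, and then $V'=V_0$
and $z=\ev_1$. So $b(B_\gh)=1/d^2$.

By the genus reduction axiom \cite{Be}, $\iota^![\Mb_1(\bP^1,d)]^\vir$ is the pull-back
to $\Mb_{0,2}(\bP^1,d)$ of the diagonal of $\bP^1\times\bP^1$. By \eqref{3fold_e}, both
$12a$ and $b$ therefore take the value $1/d$ on $[\Mb_1(\bP^1,d)]^\vir$. The values on
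$B_\eff$ follow by subtraction, using Lemma~\ref{P1_lmm}.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm}}

By Lemma~\ref{open_lmm}, it suffices to evaluate the terms of \eqref{cone_e} over each
stack $\cZ$. Let $W$ be an irreducible component of $\fC|_\cZ$. By Lemmas
\ref{factor_lmm} and \ref{fiber_lmm},
\begin{equation}\label{final_e}
\deg0_F^![W]=a\big((\alpha_W)_C\big)\int_Mc_2(M)
-\frac{b\big((\alpha_W)_C\big)}{24}\int_Mc_1^2(M).
\end{equation}
This vanishes unless $Z_W$ dominates $M$. If it does, the maps in $\cZ$ have class
$d[C]$ for some $d$, and $\rk V=2d$ along $Z_W$. Over the locus of nonsingular curves
in $M$, the stack $\cZ$ is an \'etale locally trivial bundle with fiber
$\Mb_1(\bP^1,d)$. The class $\alpha_W$ has dimension $2d+2$ and lives on $Z_W$. By
Lemma~\ref{P1_lmm}, it vanishes unless $Z_W$ is an irreducible component of the closure
of a basic stratum. This proves (i).

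Let $Z$ be such a component. By Lemma~\ref{P1_lmm}, $\cZ$ is nonsingular of dimension
$2d+2$ at the generic point of $Z$. There the cone $\fC$ is a vector subbundle of $E$
of rank
$$\rk F-(2d+2)=\rk E-2,$$
so it equals $\ker\varphi$ by Lemma~\ref{deg_lmm}. Hence exactly one $W$ has $Z_W=Z$, its
multiplicity is 1, and $\alpha_W=[Z]$ by the last claim of Lemma~\ref{factor_lmm}.

The sum of the cycles $(\alpha_W)_C$ attached to a basic stratum is therefore
$[B_\eff]$ or $[B_\gh]$. By \eqref{final_e} and Lemma~\ref{ab_lmm}, the two basic strata
over $M$ contribute $(d-1)/d^2$ and $1/d^2$ times
$$\frac1{24}\int_M\big(2c_2(M)-c_1^2(M)\big),$$
respectively. Summing over the connected components $M$ of $\cMb_\beta$ gives (ii).
\qed

\end{document}
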